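\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lose}{\mathrm{Lose}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\dyad}[1]{|#1\rangle\langle #1|}

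\begin{document}

\title[Network entanglement]{Network entanglement: undecidability, unbounded sources and a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multipartite quantum state is a network state if it can be prepared from the sources of a given network by local operations and shared randomness. This paper shows that no algorithm recognizes network states, already in the triangle network. In fact, for every $\ve>0$, no algorithm separates them from the states whose fidelity with every network state is at most $\ve$. The same holds for genuine network $k$-entanglement for every $k\ge3$. Consequently, no hierarchy of inflation tests or computable witnesses is complete, and no computable bound on the source dimension suffices even for a crude approximation. Further, all networks are classified: the sets of network states are closed, are generated by sources of bounded dimension, and are decidable, precisely when the network is a star forest. The proofs combine $\mathrm{MIP}^*=\mathrm{RE}$ with a witness that is immune to shared randomness and a parallel repetition argument for network states.
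\end{abstract}

\maketitle

\section{Introduction}

This paper addresses the characterization problem for \emph{network states}. Several sources each send a quantum state to a subset of parties, and every party applies a channel to the systems it receives. The parties share unlimited randomness but do not communicate. The problem is to determine which states they can produce. It was raised by Navascu\'es, Wolfe, Rosset and Pozas-Kerstjens \cite{NWRP}, who call a state \emph{genuinely network $k$-entangled} if it cannot be produced from sources that reach at most $k-1$ parties each. The smallest case is the triangle, with three parties and three bipartite sources. The difficulty is that the dimension of the sources is unrestricted, even when the target state is small.

Many necessary conditions for being a network state are known. The inflation technique yields semidefinite tests \cite{NWRP,SWS}, and symmetry arguments exclude entangled symmetric states and graph states \cite{HXKG,MLA,WXG}. Quantitative limits for bipartite sources are derived in \cite{Neu}. Higher inflation levels were recently combined with inner approximations and applied to many-body systems \cite{LLW}. The source dimension can be bounded if the parties are restricted to unitaries \cite{Kra}, but this gives a smaller set. None of these criteria is known to be complete. By comparison, ordinary multipartite entanglement is detected by a complete semidefinite hierarchy \cite{DPS}.

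More is known about classical outputs without shared randomness. There, inflation is complete for classical sources \cite{NW}, and for operator-algebraic quantum models of the bilocal network \cite{LG} and of trees \cite{XKR}. For tensor product models, Fritz's embedding of Bell tests into the triangle \cite{Fri} transfers the undecidability of quantum correlations \cite{Slo,JNVWY} to networks. Bell tests also embed into the theory of channels implemented with shared entanglement \cite{Gut,HS}. These reductions need inputs that are independent of the strategy, and so they say nothing about network states. A state has no inputs, and with shared randomness \emph{every} state that is diagonal in a product basis is a network state.

\subsection*{Contributions and main results}

Two parties form a \emph{crossing pair} if they share a source and each has a source that does not reach the other. Such pairs occur in the triangle, in the path on four parties, and in the networks that define genuine network $k$-entanglement for $k\ge3$. The first main result encodes the halting problem in a subspace that network states either almost fill or almost miss.

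\begin{thmA}[Theorem \ref{t:gap}]\label{t:a}
Fix a network with a crossing pair. From a Turing machine $M$ and a rational $\ve\in(0,1)$ one can compute local dimensions and a projection $\Pi$ with the following properties. If $M$ halts, then $\tr(\Pi\rho)\ge1-\ve$ for some network state $\rho$. If $M$ does not halt, then $\tr(\Pi\sigma)\le\ve$ for all network states $\sigma$.
\end{thmA}

A \emph{sound test} is an algorithm that receives a state, may run forever, and reports a detection only if the state is not a network state. Running all levels of an inflation hierarchy is an example.

\begin{thmA}[Corollaries \ref{c:test} and \ref{c:dim}]\label{t:b}
Fix a network with a crossing pair and $\ve>0$.
\begin{enumerate}[\rm (1)]
\item Every sound test misses a state whose fidelity with all network states is at most $\ve$.
\item No computable bound on the source dimension suffices to reach fidelity $\ve$ with every network state.
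\end{enumerate}
In particular, genuine network $k$-entanglement is undecidable for every $k\ge3$.
\end{thmA}

Call a network a \emph{star forest} if each source reaches at most one party that has a second source. For bipartite sources this means that the graph is a disjoint union of stars. These are the only networks for which the characterization problem has an algorithmic solution.

\begin{thmA}[Theorem \ref{t:dich}]\label{t:c}
For a star forest, the sets of network states are closed and decidable, and sources of bounded dimension suffice. For every other network all three statements fail.
\end{thmA}

The proof of Theorem \ref{t:a} has three steps. In Section \ref{s:wit} we attach a witness to a nonlocal game. The questions are put in superposition with an idle question. Coherence then forces every pair of questions to occur whenever the idle pair does, whatever the value of the shared randomness. The resulting inequality is in the spirit of Hardy's paradox \cite{Har} and its use against measurement dependence \cite{Put}, and idle questions are familiar from anchored games \cite{BVY}. In Section \ref{s:bell} we extend Fritz's argument \cite{Fri} to the case where the parties agree on the questions with only a small probability; for nearly perfect agreement see \cite{Cha}. In Section \ref{s:gap} we amplify the gap by adapting the information-theoretic proofs of parallel repetition \cite{Raz,JPY,CS}. Section \ref{s:dich} treats the remaining networks.

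\section{Preliminaries}\label{s:prelim}

This section fixes the notation for networks and games, and states the published results that are used later. All Hilbert spaces are finite-dimensional.

\subsection{Networks and network states}

A \emph{network} consists of parties $1,\dots,N$ and a family of subsets of parties, called \emph{sources}, that covers all parties. We assume that no source is contained in another, since the smaller one could be merged into the larger. The number of sources is denoted by $g$.

\begin{definition}
Let $d=(d_1,\dots,d_N)$. Suppose that each source $e$ emits a state on $\bigotimes_{v\in e}\mathcal H_{e,v}$, independently of the others. Each party $v$ applies a channel from its \emph{shares} $\bigotimes_{e\ni v}\mathcal H_{e,v}$ to $\C^{d_v}$. The resulting state is called \emph{basic}. The set $\cS(d)$ of \emph{network states} is the convex hull of the basic states. We write $\cS^r(d)$ if all $\mathcal H_{e,v}$ are required to have dimension at most $r$.
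\end{definition}

This is the definition of \cite{NWRP,HXKG}. Infinite-dimensional sources and continuous shared randomness give states in the closure of $\cS(d)$. Allowing them therefore does not affect Theorems \ref{t:a} and \ref{t:b}. Algorithms receive $d$ and a \emph{rational} state, i.e., one with entries in $\mathbb Q[i]$.

A \emph{double link} consists of parties $A,B,R_1,R_2$ such that one source contains $A,B,R_1$, one contains $A,B,R_2$, and none contains both $R_1$ and $R_2$.

\begin{lemma}\label{l:tri}
A network that is not a star forest has a crossing pair or a double link.
\end{lemma}

\begin{proof}
Suppose there is no crossing pair. Then the sets of sources of any two parties are nested or disjoint. By assumption, some source contains two parties $A,B$ with at least two sources each. Their sets of sources are nested, so they have two common sources $s\ne t$. Pick $R_1\in s\setminus t$ and $R_2\in t\setminus s$. The sets of sources of $R_1$ and $R_2$ are not nested, hence disjoint.
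\end{proof}

The next lemma rests on the ball of separable states around the maximally mixed state, cf.\ \cite{GB}.

\begin{lemma}\label{l:net}
From $d$ and a rational $\delta\in(0,1)$ one can compute a finite set $\Sigma$ of rational states with the following property. For every $\rho\in\cS(d)$ there is $\rho_0\in\cS(d)$ such that $(1-\delta)\rho+\delta\rho_0\in\Sigma$.
\end{lemma}

\begin{proof}
Let $\bar d=d_1\cdots d_N$, and let $\Sigma$ be $\delta\bar d^{-3}$-dense in the state space for the trace norm. Approximating $(1-\delta)\rho+\delta I/\bar d$ gives an element $(1-\delta)\rho+\delta\rho_0$ of $\Sigma$ with $\|\rho_0-I/\bar d\|_1\le\bar d^{-3}$. For each party choose an orthogonal basis of hermitian matrices of operator norm $1$. Expand $\rho_0-I/\bar d=\sum_hc_hh$ in their $\bar d^2$ tensor products. Then $|c_h|\le\bar d^{-3}$, so $\rho_0$ is a conic combination of $I$ and the operators $I\pm h$. These are positive and diagonal in product bases. Thus $\rho_0$ is fully separable, and in particular lies in $\cS(d)$.
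\end{proof}

\subsection{Nonlocal games}

Let $X,Y$ be finite sets of questions and $\cA,\cB$ finite sets of answers. A \emph{strategy} is a conditional distribution
$$S(a,b|x,y)=\bra\psi P^x_a\otimes Q^y_b\ket\psi$$
given by a unit vector $\psi$ and measurements $(P^x_a)_a$, $(Q^y_b)_b$, which can be taken projective. A \emph{Bell distribution} on $X\times\cA\times Y\times\cB$ is one of the form $p(x)q(y)S(a,b|x,y)$ for probability distributions $p,q$ and a strategy $S$. We write $\Delta(T)$ for the $\ell_1$-distance of a distribution $T$ from the set of Bell distributions.

A \emph{game} $G$ consists of a distribution on $X\times Y$ and a winning predicate. Its value $\val(G)$ is the supremum of the winning probability over all strategies. Let $\Lose$ be the set of losing tuples $(x,a,y,b)$ whose question pair has positive probability, and put
$$\ell(S)=\sum_{(x,a,y,b)\in\Lose}S(a,b|x,y).$$
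If $\val(G)=1$, then $\inf_S\ell(S)=0$. If $\val(G)\le\frac12$, then every strategy loses on some question pair with probability at least $\frac12$.

\begin{theorem}[\cite{JNVWY}]\label{t:mip}
From a Turing machine $M$ one can compute a game $G_M$ such that $\val(G_M)=1$ if $M$ halts on the empty input, and $\val(G_M)\le\frac12$ otherwise.
\end{theorem}

\begin{theorem}[\cite{Slo}]\label{t:slo}
There is a game of value $1$ for which no finite-dimensional strategy satisfies $\ell(S)=0$.
\end{theorem}

\subsection{Fidelity and entropy}

We use natural logarithms and refer to \cite{Tom} for the following facts. The fidelity $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ is multiplicative, invariant under isometries, and does not decrease under channels. In particular, for every projection $\Pi$,
\begin{equation}\label{e:fid}
F(\rho,\sigma)\le\sqrt{\tr(\Pi\sigma)}+\sqrt{1-\tr(\Pi\rho)}.
\end{equation}
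Let $\varphi,\varphi'$ be unit vectors in a bipartite space, with marginals $\beta,\beta'$ on the second factor. Uhlmann's theorem and the inequality $D\ge-2\ln F$ for the relative entropy give
\begin{equation}\label{e:uhl}
\min_{U\text{ unitary}}\|(U\otimes I)\varphi-\varphi'\|^2=2-2F(\beta,\beta')\le D(\beta'\|\beta).
\end{equation}
We also use Pinsker's inequality $\|P-Q\|_1^2\le2D(P\|Q)$, and the chain rule and data processing for the mutual information $I(\cdot:\cdot)$.

\section{A witness attached to a game}\label{s:wit}

In this section we turn a game into a hermitian matrix. Its expectation is positive on states built from good strategies. If the game has small value, the expectation is nonpositive whenever the diagonal of the state is a Bell distribution, however biased the questions are.

Fix a game $G$ and answers $a_0\in\cA$, $b_0\in\cB$. Add an \emph{idle} question $0$ on each side, and put
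\begin{gather*}
X_0=X\sqcup\{0\},\qquad Y_0=Y\sqcup\{0\},\qquad\Omega=X_0\times\cA\times Y_0\times\cB,\\
o=(0,a_0,0,b_0),\qquad\theta=\frac1{|X_0||Y_0|},\qquad k=|\cA||\cB|.
\end{gather*}
For $(x,y)\in X\times Y$ let $\ket{v_{xy}}=\ket o-\sum_{a,b}\ket{x,a,y,b}\in\C^\Omega$, and define
$$H=\sum_{(x,y)\in X\times Y}\dyad{v_{xy}}+\sum_{\omega\in\Lose}\dyad\omega,\qquad W=\dyad o-4kH.$$
Extend a projective strategy $S$ to the idle questions by $P^0_{a_0}=I$ and $Q^0_{b_0}=I$. Let $\rho_S$ be the marginal on $\C^\Omega$ of the unit vector
\begin{equation}\label{e:honest}
\sqrt\theta\sum_{(x,a,y,b)\in\Omega}\ket{x,a,y,b}\otimes(P^x_a\otimes Q^y_b)\psi.
\end{equation}

\begin{lemma}\label{l:compl}
We have $\bra o\rho_S\ket o=\theta$ and $\tr(H\rho_S)=\theta\,\ell(S)$.
\end{lemma}

\begin{proof}
The $o$-component of \eqref{e:honest} is $\sqrt\theta\,\psi$. Since $\sum_{a,b}P^x_a\otimes Q^y_b=I$, each $\bra{v_{xy}}$ annihilates \eqref{e:honest}. The diagonal entries of $\rho_S$ are $\theta S(a,b|x,y)$.
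\end{proof}

\begin{lemma}\label{l:sound}
Let $\tau$ be a state on $\C^\Omega$ with diagonal $T$, and write $T(x,y)=\sum_{a,b}T(x,a,y,b)$. For all $(x,y)\in X\times Y$,
\begin{equation}\label{e:hardy}
T(o)\le2\bra{v_{xy}}\tau\ket{v_{xy}}+2k\,T(x,y).
\end{equation}
If $\val(G)\le\frac12$, then $\tr(W\tau)\le6k\,\Delta(T)$.
\end{lemma}

\begin{proof}
By the triangle and Cauchy--Schwarz inequalities,
$$\|\sqrt\tau\ket o\|\le\|\sqrt\tau\ket{v_{xy}}\|+\sum_{a,b}\sqrt{T(x,a,y,b)}\le\|\sqrt\tau\ket{v_{xy}}\|+\sqrt{k\,T(x,y)}.$$
Squaring gives \eqref{e:hardy}. Now let $\tilde T$ be a Bell distribution on $\Omega$ and $\delta=\|T-\tilde T\|_1$. Its strategy loses on some $(x,y)\in X\times Y$ with probability at least $\frac12$. Hence $\tilde T(x,y)\le2\tilde T(\Lose)$, and so $T(x,y)\le2T(\Lose)+3\delta$. Inserting this into \eqref{e:hardy} yields $T(o)\le4k\tr(H\tau)+6k\delta$.
\end{proof}

Next we place $\C^\Omega$ in a network with a crossing pair $A,B$. Fix sources $s,t,u$ with
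$$A\in s\not\ni B,\qquad B\in t\not\ni A,\qquad A,B\in u.$$
Party $A$ holds $\C^{X_0\times\cA}$ and party $B$ holds $\C^{Y_0\times\cB}$. Every other party holds a register $\C^{X_0}$ if it lies in $s$, and a register $\C^{Y_0}$ if it lies in $t$. Let $\iota$ be the isometry that maps $\ket{x,a,y,b}$ to the basis vector in which $A$ holds $(x,a)$, $B$ holds $(y,b)$, and all other registers hold copies of $x$ or $y$.

\begin{lemma}\label{l:prep}
The state $\iota\rho_S\iota^*$ is basic.
\end{lemma}

\begin{proof}
The sources $s$ and $t$ emit the normalizations of $\sum_{x\in X_0}\ket x^{\otimes|s|}$ and $\sum_{y\in Y_0}\ket y^{\otimes|t|}$. The source $u$ sends $\psi$ to $A$ and $B$. Party $A$ applies the isometry $\sum_{x,a}\dyad x\otimes\ket a\otimes P^x_a$ and discards her part of $\psi$. Party $B$ proceeds likewise.
\end{proof}

\section{Bell distributions from agreeing reports}\label{s:bell}

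In this section we show that, on the event that all copies of the questions agree, the outcomes of a basic state are essentially dominated by a Bell distribution. The constants do not depend on the alphabets, which is crucial in Section \ref{s:gap}.

Keep $A,B,s,t,u$ as above, and let the question and answer sets be arbitrary. Suppose that a basic state is measured locally. Party $A$ obtains a pair $(x,a)$ and party $B$ a pair $(y,b)$. Every party in $s\setminus\{A\}$ reports a guess for $x$, and every party in $t\setminus\{B\}$ reports a guess for $y$. Let $P(x,a,y,b)$ be the probability that $A$ obtains $(x,a)$, $B$ obtains $(y,b)$, and all guesses are correct.

\begin{proposition}\label{p:bell}
\begin{enumerate}[\rm (1)]
\item For every $\gamma\in(0,1)$ there are a Bell distribution $R$ and a function $f\ge0$ with $\|f\|_2\le\gamma$ such that
$$\sqrt P\le(2g/\gamma)^{2g}\sqrt R+f\qquad\text{pointwise.}$$
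\item If $P$ has total mass $1$, then $P$ is a Bell distribution.
\end{enumerate}
\end{proposition}

\begin{proof}
By purification and Naimark's theorem, we may assume that the shares are in a pure state $\xi=\bigotimes_e\xi_e$ and are measured projectively. Let $E_{xa}$ and $E'_{yb}$ be the projections of $A$ and $B$, and put $E_x=\sum_aE_{xa}$, $E'_y=\sum_bE'_{yb}$. For $C\in s\setminus\{A\}$ let $F^C_x$ be the projection on which $C$ guesses $x$. Let $G_{xy}$ be the projection on which all guesses are $x$ and $y$, respectively. It acts on parties other than $A,B$, and
$$P(x,a,y,b)=\|E_{xa}E'_{yb}G_{xy}\xi\|^2.$$
Neither $s$ nor $t$ is contained in $u$, so both $x$ and $y$ are guessed by someone. Hence the $G_{xy}$ are mutually orthogonal, and $\sum_yG_{xy}\le F^C_x$ for all $C\in s\setminus\{A\}$.

(1) Put $\eta=(\gamma/2g)^2$, and let $e_1,\dots,e_h$ be the sources of $A$ other than $s$. We construct projections $\Pi_{x,j}$ on the shares of $A$ that act trivially on her shares of $e_1,\dots,e_j$. Start with $\Pi_{x,0}=E_x$. Let $\Pi_{x,j}$ be the spectral projection for $(\eta,\infty)$ of the partial expectation
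$$\hat\Pi_{x,j}=\bra{\xi_{e_j}}\Pi_{x,j-1}\ket{\xi_{e_j}},$$
which is an operator on the remaining shares of $A$. Since $\Pi_{x,j}\le\hat\Pi_{x,j}/\eta$, induction gives
\begin{equation}\label{e:list}
\sum_x\Pi_{x,j}\le\eta^{-j}I.
\end{equation}
Choose $C\in s\setminus e_j$; then $C\ne A,B$. The operator $(I-\Pi_{x,j})F^C_x$ acts trivially on the source $e_j$. Therefore
\begin{equation}\label{e:step}
\sum_x\|\Pi_{x,j-1}(I-\Pi_{x,j})F^C_x\xi\|^2
=\sum_x\bra\xi(I-\Pi_{x,j})\hat\Pi_{x,j}(I-\Pi_{x,j})F^C_x\ket\xi\le\eta.
\end{equation}
Put $K_x=\Pi_{x,1}\cdots\Pi_{x,h}$. Define $\Pi'_{y,j}$, $h'$ and $K'_y$ in the same way for $B$ and $t$, and let
$$f(x,a,y,b)=\|(E_{xa}E'_{yb}-E_{xa}K_xE'_{yb}K'_y)G_{xy}\xi\|.$$

We bound $f$ by means of the identity $I-K_x=\sum_j\Pi_{x,1}\cdots\Pi_{x,j-1}(I-\Pi_{x,j})$ and its analog for $K'_y$. They split the vector in the definition of $f$ into $h+h'\le2g$ terms. For a term belonging to $A$,
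\begin{align*}
&\sum_{x,a,y,b}\|E_{xa}\Pi_{x,1}\cdots\Pi_{x,j-1}(I-\Pi_{x,j})E'_{yb}G_{xy}\xi\|^2\\
&\qquad\le\sum_{x,y}\|\Pi_{x,j-1}(I-\Pi_{x,j})G_{xy}\xi\|^2\le\eta
\end{align*}
by \eqref{e:step}. The terms belonging to $B$ are bounded in the same way, because $\sum_aK_x^*E_{xa}K_x\le I$. Thus $\|f\|_2\le2g\sqrt\eta=\gamma$. Moreover,
\begin{equation}\label{e:dom}
\sqrt{P(x,a,y,b)}\le\|E_{xa}K_xE'_{yb}K'_y\,\xi\|+f(x,a,y,b).
\end{equation}

The projection $\Pi_{x,h}$ acts only on the source $s$, and $\Pi'_{y,h'}$ only on $t$. Put $\zeta_x=\Pi_{x,h}\xi_s$ and $\zeta'_y=\Pi'_{y,h'}\xi_t$. Since $K_x=K_x\Pi_{x,h}$ and $K'_y=K'_y\Pi'_{y,h'}$, we may replace $\xi$ in \eqref{e:dom} by
\begin{equation}\label{e:prod}
\zeta_x\otimes\zeta'_y\otimes\bigotimes_{e\ne s,t}\xi_e.
\end{equation}
Consider the following strategy $S$. The players share $\bigotimes_{e\ne s,t}\xi_e$; the second player holds the shares of $B$ and the first holds the rest. On question $x$, the first player prepares the normalization of $\zeta_x$ herself. She then performs any measurement whose effects dominate $K_x^*E_{xa}K_x$. The second player acts analogously. This is possible because $B\notin s$ and $A\notin t$. The squared norm in \eqref{e:dom} is at most $\|\zeta_x\|^2\|\zeta'_y\|^2S(a,b|x,y)$. By \eqref{e:list} there are probability distributions with $p(x)\ge\eta^h\|\zeta_x\|^2$ and $q(y)\ge\eta^{h'}\|\zeta'_y\|^2$. Then $R=pqS$ satisfies (1).

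(2) Now $E_x\xi=F^C_x\xi$ for all $C\in s\setminus\{A\}$. Every source $e\ne s$ misses some party of $s$, so $E_x\xi$ is fixed by $\dyad{\xi_e}$. Hence $E_x\xi=\zeta_x\otimes\bigotimes_{e\ne s}\xi_e$ for vectors $\zeta_x$ with $\sum_x\|\zeta_x\|^2=1$. The same holds for $E'_y\xi$ and $t$. Since $E_x$ acts trivially on $t$, the vector $E_xE'_y\xi$ equals \eqref{e:prod}. The strategy above, with $K_x=I$ and $K'_y=I$, gives a Bell distribution that dominates $P$. Both have mass $1$, so they coincide.
\end{proof}

\section{Undecidability with a maximal gap}\label{s:gap}

In this section we apply the witness $W$ to many copies of $\C^\Omega$ and prove Theorems \ref{t:a} and \ref{t:b}. We regard $\Omega^n$ as $X_0^n\times\cA^n\times Y_0^n\times\cB^n$, with coordinates $\omega_i=(x_i,a_i,y_i,b_i)$.

\subsection{Conditioning a Bell distribution}

A Bell distribution on $\Omega^n$ may have arbitrarily correlated questions on each side. We remove these correlations by conditioning.

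Let $m+m'\le n$. Choose distinct coordinates $i_1,\dots,i_m,l_1,\dots,l_{m'}$ and integers $0\le j<m$, $0\le j'<m'$ uniformly at random. Put
$$L=\{i_1,\dots,i_j\},\qquad L'=\{l_1,\dots,l_{j'}\},\qquad Z=(\omega_L,x_{L'},y_{L'}),$$
and choose $i$ uniformly outside $L\cup L'$. The law of $(L,L',i)$ does not change if $i$ is replaced by $i_{j+1}$ or by $l_{j'+1}$. Below, $\E_R$ denotes the average over $(L,L',i)$ and over the value $z$ of $Z$ under a distribution $R$. We write $R_{i|z}$ for the conditional distribution of $\omega_i$.

\begin{lemma}\label{l:cond}
Every Bell distribution $R$ on $\Omega^n$ satisfies
$$\E_R\,\Delta(R_{i|z})\le4\sqrt{m\ln k/m'}.$$
\end{lemma}

\begin{proof}
We follow the method of \cite{JPY}. Write $R=pqS$ with a projective strategy, and consider the unit vector
$$\Phi=\sum_{\mathbf x,\mathbf a,\mathbf y,\mathbf b}\sqrt{p(\mathbf x)q(\mathbf y)}\,\ket{\mathbf x,\mathbf a}\ket{\mathbf y,\mathbf b}\otimes(P^{\mathbf x}_{\mathbf a}\otimes Q^{\mathbf y}_{\mathbf b})\psi.$$
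Let $\mathsf A$ consist of the registers $\mathbf x,\mathbf a$ and the first part of $\psi$, and let $\mathsf B$ be the rest. Measuring $Z$ with outcome $z$ leaves a unit vector $\Phi_z$. Let $I_A(z)$ be the mutual information between $\mathsf B$ and the outcome of measuring $x_i$ in $\Phi_z$. Define $I_B(z)$ symmetrically.

We first bound the average of $I_A(z)$. The part $(y_L,b_L,y_{L'})$ of $Z$ is obtained by measuring $\mathsf B$. By the chain rule and data processing, the average of $I_A(z)$ over $z$ is at most $I(x_i:\mathsf B\mid x_L,a_L,x_{L'})$. Here and in the next display, only the indicated registers of $\mathsf A$ are measured in $\Phi$. Take $i=l_{j'+1}$ and sum over $j'$. The sum equals
$$I(x_{l_1},\dots,x_{l_{m'}}:\mathsf B\mid x_L,a_L)\le I(\mathbf x,a_L:\mathsf B)=I(a_L:\mathsf B\mid\mathbf x)\le m\ln k,$$
because the state of $\mathsf B$ does not depend on $\mathbf x$. Thus $\E_RI_A(z)\le m\ln k/m'$, and likewise for $I_B$.

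Now fix $L,L',i,z$. Let $M_x$ be the projection onto $x_i=x$, and $p_z(x)=\|M_x\Phi_z\|^2$. By \eqref{e:uhl} there are unitaries $U_x$ on $\mathsf A$ with
$$\sum_x\big\|\sqrt{p_z(x)}\,U_x\Phi_z-M_x\Phi_z\big\|^2\le I_A(z).$$
So the isometries $\mathbf U=\sum_x\sqrt{p_z(x)}\ket x\otimes U_x$ and $\mathbf M=\sum_x\ket x\otimes M_x$ on $\mathsf A$ satisfy $\|(\mathbf U-\mathbf M)\Phi_z\|^2\le I_A(z)$. Construct $\mathbf U'$ and $\mathbf M'$ on $\mathsf B$ in the same way. Then
$$\|(\mathbf U\otimes\mathbf U')\Phi_z-(\mathbf M\otimes\mathbf M')\Phi_z\|\le\sqrt{I_A(z)}+\sqrt{I_B(z)}.$$
Measure the two new registers together with $a_i$ and $b_i$. The first vector yields a Bell distribution on $\Omega$, and the second yields $R_{i|z}$. Hence $\Delta(R_{i|z})\le2\sqrt{I_A(z)}+2\sqrt{I_B(z)}$. Averaging and concavity of the square root finish the proof.
\end{proof}

\subsection{Repetition of the witness}

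Let $W_i$ denote $W$ acting on the $i$th factor of $(\C^\Omega)^{\otimes n}$. Let $\Pi_n$ be the spectral projection of $\frac1n\sum_iW_i$ for $[\theta/2,\infty)$. Fix an integer $w\ge\max\{1,\|W\|\}$.

\begin{proposition}\label{p:rep}
From $G$ and a rational $\kappa\in(0,1)$ one can compute $n_0$ with the following property. Suppose that $\val(G)\le\frac12$ and $n\ge n_0$. Let $T$ be the diagonal of a state $\tau$ supported in the range of $\Pi_n$. Then $\sum_\omega\min\{R(\omega),T(\omega)\}<\kappa$ for every Bell distribution $R$ on $\Omega^n$.
\end{proposition}

\begin{proof}
Choose $m$ and then $m'$ so large that
\begin{equation}\label{e:choice}
2\sqrt{\frac{2\ln(1/\kappa)}m}+\frac4\kappa\sqrt{\frac{m\ln k}{m'}}<\frac\theta{24k},
\end{equation}
and let $n_0\ge4(m+m')w/\theta$. Suppose that the sum in the statement is at least $\kappa$, and let $Q$ be the normalization of $\min\{R,T\}$. Then $Q\le R/\kappa$ and $Q\le T/\kappa$.

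Fix the random coordinates and $j'$, take $i=i_{j+1}$, and sum over $j$. The chain rule for relative entropy gives
$$\E_Q\,D(Q_{i|z}\|R_{i|z})\le\frac{D(Q\|R)}m\le\frac{\ln(1/\kappa)}m.$$
The same holds with $T$ in place of $R$. By Pinsker's inequality, $\E_Q\|T_{i|z}-R_{i|z}\|_1$ is at most the first term in \eqref{e:choice}. By $Q\le R/\kappa$ and Lemma \ref{l:cond}, $\E_Q\Delta(R_{i|z})$ is at most the second term. Thus
\begin{equation}\label{e:upper}
\E_Q\,\Delta(T_{i|z})<\frac\theta{24k}.
\end{equation}

On the other hand, fix $L,L'$ and $z$ with $T(Z=z)>0$. The $W_i$ commute, and $|L\cup L'|\,w\le n\theta/4$. Hence $\tau$ is supported in the spectral subspace of $\sum_{i\notin L\cup L'}W_i$ for $[n\theta/4,\infty)$. This remains true after measuring $Z$, since that measurement acts on the other factors. Let $\tau_{i|z}$ be the $i$th marginal of the state after outcome $z$. The average of $\tr(W\tau_{i|z})$ over $i\notin L\cup L'$ is then at least $\theta/4$. The diagonal of $\tau_{i|z}$ is $T_{i|z}$, so by Lemma \ref{l:sound} the average of $\Delta(T_{i|z})$ is at least $\theta/(24k)$. This contradicts \eqref{e:upper}.
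\end{proof}

We can now prove the first main result.

\begin{theorem}\label{t:gap}
Fix a network with a crossing pair. From a Turing machine $M$ and a rational $\ve\in(0,1)$ one can compute $d$ and a projection $\Pi$ with algebraic entries such that:
\begin{enumerate}[\rm (1)]
\item if $M$ halts, then $\tr(\Pi\rho)\ge1-\ve$ for some basic state $\rho$;
\item if $M$ does not halt, then $\tr(\Pi\sigma)\le\ve$ for all $\sigma\in\cS(d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G=G_M$ be the game from Theorem \ref{t:mip}. Put
$$\gamma=\ve/2,\qquad c=\gamma(\gamma/2g)^{2g},\qquad\kappa=c^2/2.$$
Take $n_0$ from Proposition \ref{p:rep} and $n\ge\max\{n_0,16w^2/(\ve\theta^2)\}$. Each party holds $n$ copies of its space from Section \ref{s:wit}, and $\Pi=\iota^{\otimes n}\Pi_n(\iota^*)^{\otimes n}$. As $W$ has integer entries, $\Pi$ has algebraic entries and can be computed.

(1) By Lemma \ref{l:compl} there is a strategy $S$ with $\tr(W\rho_S)\ge3\theta/4$. The state $\rho=(\iota\rho_S\iota^*)^{\otimes n}$ is basic by Lemma \ref{l:prep}. Chebyshev's inequality gives $1-\tr(\Pi\rho)\le16w^2/(n\theta^2)\le\ve$.

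(2) By linearity it suffices to consider a basic state $\sigma$. Suppose $\tr(\Pi\sigma)>\ve$. The state $\Pi\sigma\Pi/\tr(\Pi\sigma)$ has fidelity at least $\sqrt\ve\ge2\gamma$ with $\sigma$. It is the image under $\iota^{\otimes n}$ of a state $\tau$ supported in the range of $\Pi_n$. Let $T$ be the diagonal of $\tau$.

Measure all parties in the standard basis. The basis vectors in the range of $\iota^{\otimes n}$ are exactly the outcomes in which all copies of the questions agree. Let $P$ be the function on $\Omega^n$ that Section \ref{s:bell} attaches to this measurement of $\sigma$. Monotonicity of the fidelity gives $\sum\sqrt{PT}\ge2\gamma$. Take $R$ and $f$ from Proposition \ref{p:bell}(1). Since $\sum f\sqrt T\le\gamma$, we obtain $\sum\sqrt{RT}\ge c$. By the Cauchy--Schwarz inequality,
$$c^2\le\sum\min\{R,T\}\cdot\sum\max\{R,T\}\le2\sum\min\{R,T\}.$$
This contradicts Proposition \ref{p:rep}.
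\end{proof}

\subsection{Tests and source dimensions}

In both corollaries the network has a crossing pair, and we may assume that $\ve\in(0,1)$ is rational.

\begin{corollary}\label{c:test}
For every sound test there are $d$ and a rational state $\rho$ that is not detected, although $F(\rho,\sigma)\le\ve$ for all $\sigma\in\cS(d)$. In particular, membership in $\cS(d)$ is undecidable, and so is membership in its closure.
\end{corollary}

\begin{proof}
Suppose that a sound test detects all such states. Given $M$, apply Theorem \ref{t:gap} with $\delta=\ve^2/9$ in place of $\ve$. Take $\Sigma$ from Lemma \ref{l:net} for this $\delta$, and compute
$$\Sigma_+=\{\rho\in\Sigma:\tr(\Pi\rho)\ge1-2\delta\}.$$
If $M$ halts, then $\Sigma_+$ contains a network state, which is never detected. If $M$ does not halt, then by \eqref{e:fid} each element of $\Sigma_+$ has fidelity at most $\sqrt\delta+\sqrt{2\delta}\le\ve$ with all network states. All elements of $\Sigma_+$ are then detected. Running $M$ in parallel with the test on $\Sigma_+$ decides the halting problem, a contradiction.
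\end{proof}

\begin{corollary}\label{c:dim}
There is no computable function $r(d)$ such that every $\rho\in\cS(d)$ has fidelity at least $\ve$ with some $\sigma\in\cS^{r(d)}(d)$.
\end{corollary}

\begin{proof}
Suppose that $r$ is such a function, and apply Theorem \ref{t:gap} with $\delta=\ve^2/9$. If $M$ halts, then \eqref{e:fid} gives $\sigma\in\cS^{r(d)}(d)$ with $\tr(\Pi\sigma)\ge(\ve-\sqrt\delta)^2=4\delta$. Otherwise $\tr(\Pi\sigma)\le\delta$ for all such $\sigma$. The existence of a basic state with shares of dimension at most $r(d)$ and $\tr(\Pi\sigma)>\delta$ is a first-order statement about real numbers. It is decidable by Tarski's theorem \cite{BPR}, and so the halting problem would be decidable.
\end{proof}

\begin{example}
Let the sources be all sets of $j$ parties, where $2\le j\le N-1$. The states outside $\cS(d)$ are the genuinely network $(j+1)$-entangled states of \cite{NWRP}. Any two parties form a crossing pair, so both corollaries apply.

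Each level of an inflation hierarchy as in \cite{NWRP,LLW} asks for finitely many matrices subject to linear, positivity and separability constraints. This is decidable by Tarski's theorem, so the hierarchy is a sound test. Consequently, already in the triangle, some state passes all of its levels and yet has fidelity at most $0.01$ with every network state.
\end{example}

\section{A dichotomy for arbitrary networks}\label{s:dich}

In view of Lemma \ref{l:tri}, it remains to treat double links. We do so in Section \ref{ss:double}, and collect the results in Section \ref{ss:class}.

\subsection{Double links}\label{ss:double}

In a double link, both $A$ and $B$ receive both sources, and so each may learn the other's question. We use coherence to rule this out.

Fix a game and keep $X_0,Y_0,a_0,b_0,\theta$ from Section \ref{s:wit}. Party $R_1$ holds $x\in X_0$ and party $R_2$ holds $y\in Y_0$. Party $A$ holds $(x,a)$ and a bit that indicates whether $y\ne0$. Party $B$ holds $(y,b)$ and a bit that indicates whether $x\ne0$. All other parties have dimension $1$. Write $\ket{x,a,y,b}$ for the basis vector in which all these registers are consistent, and put
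$$\Gamma=\sum_{x=0\text{ or }y=0}\ket{x,a_0,y,b_0},\qquad\Lambda_0=\frac{\dyad\Gamma}{\|\Gamma\|^4}.$$
Let $\Lambda$ be the projection onto the span of $\Gamma$ and all $\ket{x,a,y,b}$ with $x,y\ne0$ and $(x,a,y,b)\notin\Lose$.

\begin{lemma}\label{l:dcompl}
For every strategy $S$ there is a basic state $\rho$ with $\tr(\Lambda_0\rho)=\theta$ and $\tr((I-\Lambda)\rho)=\theta\,\ell(S)$.
\end{lemma}

\begin{proof}
A source containing $A,B,R_1$ distributes $\psi$ and a uniform superposition over $x\in X_0$. It gives $x$ to $R_1$ and $A$, and the indicator of $x\ne0$ to $B$. A source containing $A,B,R_2$ does the same for $y$. If both questions are nonzero, then $A$ and $B$ measure coherently as in Lemma \ref{l:prep}. Otherwise they write $a_0$ and $b_0$. The output is the marginal of
$$\sqrt\theta\,\Gamma\otimes\psi+\sqrt\theta\sum_{x,y\ne0}\sum_{a,b}\ket{x,a,y,b}\otimes(P^x_a\otimes Q^y_b)\psi,$$
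which has the stated properties.
\end{proof}

\begin{lemma}\label{l:dsound}
Let $0\le\beta\le\frac1{20}$, and let $\sigma$ be a basic state with $\tr(\Lambda_0\sigma)>0$ and $\tr((I-\Lambda)\sigma)\le\beta^2\tr(\Lambda_0\sigma)$. Then some strategy loses on each question pair with probability at most $100\beta^2$.
\end{lemma}

\begin{proof}
After discarding the other parties, the sources merge into one for $A,B,R_1$ and one for $A,B,R_2$. Absorb the channels of $R_1,R_2$ into these two sources, and give the purifying systems to $A$. Dilate the channels of $A,B$ to isometries $V_A,V_B$. Then $\sigma$ has a purification
$$\Phi=\sum_{x,y}\ket x_{R_1}\ket y_{R_2}\Phi_{xy},\qquad\Phi_{xy}=(V_A\otimes V_B)(\xi_x\otimes\eta_y),$$
for vectors $\xi_x,\eta_y$ shared by $A$ and $B$. A hat will denote normalization.

Let $\Gamma\otimes\chi$ be the component of $\Phi$ along $\Gamma$. Then $\|\chi\|^2=\tr(\Lambda_0\sigma)$ and $\|(I-\Lambda)\Phi\|\le\beta\|\chi\|$. If $x=0$ or $y=0$, it follows that
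\begin{equation}\label{e:idle}
\|\Phi_{xy}-e_{xy}\otimes\chi\|\le\beta\|\chi\|,\qquad\|\hat\Phi_{xy}-e_{xy}\otimes\hat\chi\|\le2\beta,
\end{equation}
where $e_{xy}$ is the part of $\ket{x,a_0,y,b_0}$ held by $A$ and $B$. In particular, all $\xi_x$ and $\eta_y$ are nonzero.

Fix $x_1\in X$ and $y_1\in Y$. For $x\in X$, the vectors $e_{x0}$ and $e_{x_10}$ differ only at $A$. So by \eqref{e:idle} and \eqref{e:uhl}, the marginals of $\hat\Phi_{x0}$ and $\hat\Phi_{x_10}$ on the range of $V_B$ have fidelity at least $1-8\beta^2$. This is also the fidelity of the $B$-marginals of $\hat\xi_x$ and $\hat\xi_{x_1}$. Hence there are unitaries $U_x$ on the side of $A$ with $\|U_x\hat\xi_{x_1}-\hat\xi_x\|\le4\beta$. Likewise, there are unitaries $U'_y$ on the side of $B$ with $\|U'_y\hat\eta_{y_1}-\hat\eta_y\|\le4\beta$ for $y\in Y$.

Let the players share $\hat\xi_{x_1}\otimes\hat\eta_{y_1}$. On questions $x,y$ they apply $V_AU_x$ and $V_BU'_y$, and measure the registers $a$ and $b$. The vector they measure is within $8\beta$ of $\hat\Phi_{xy}$. By \eqref{e:idle},
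$$\|\Phi_{xy}\|=\frac{\|\Phi_{x0}\|\,\|\Phi_{0y}\|}{\|\Phi_{00}\|}\ge\frac{(1-\beta)^2}{1+\beta}\|\chi\|\ge\frac{\|\chi\|}2.$$
The component of $\Phi_{xy}$ with losing answers has norm at most $\|(I-\Lambda)\Phi\|\le\beta\|\chi\|$. So that of $\hat\Phi_{xy}$ has norm at most $2\beta$, and the players lose with probability at most $(10\beta)^2$.
\end{proof}

\subsection{The classification}\label{ss:class}

\begin{theorem}\label{t:dich}
The following are equivalent for a network:
\begin{enumerate}[\rm (i)]
\item it is a star forest;
\item for every $d$ there is $r$ with $\cS(d)=\cS^r(d)$;
\item $\cS(d)$ is closed for every $d$;
\item it is decidable, given $d$ and a rational state $\rho$, whether $\rho\in\cS(d)$;
\item some sound test detects, for every $d$, all rational states outside the closure of $\cS(d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii),(iv) A party with a single source can have its channel absorbed into that source. Each source then emits a state on some output systems and on at most one further share. Such a state arises from a purification of its marginal on the outputs by a channel on that share. This channel can be absorbed into the channel of the party holding the share. Hence $\cS(d)=\cS^r(d)$ for $r=d_1\cdots d_N$. By Carath\'eodory's theorem, membership in $\cS^r(d)$ is a first-order statement about real numbers, and so it is decidable.

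(ii)$\Rightarrow$(iii) The set $\cS^r(d)$ is compact.

(iv)$\Rightarrow$(v) This is immediate.

(iii)$\Rightarrow$(i) Suppose that the network is not a star forest. Take the game from Theorem \ref{t:slo} and strategies $S_j$ with $\ell(S_j)\to0$. We construct a limit of network states that is not a network state, following the two cases of Lemma \ref{l:tri}.

If there is a crossing pair, let $\iota\rho\iota^*$ be a limit point of the basic states $\iota\rho_{S_j}\iota^*$. By Lemma \ref{l:compl}, $\tr(H\rho)=0$ and $\bra o\rho\ket o=\theta$. Suppose that $\iota\rho\iota^*$ is a mixture of basic states. Then one of them equals $\iota\tau\iota^*$, where $\tr(H\tau)=0$ and $\bra o\tau\ket o>0$. The diagonal $T$ of $\tau$ is a Bell distribution by Proposition \ref{p:bell}(2). We have $T(\Lose)=0$, and $T(x,y)>0$ for all $(x,y)\in X\times Y$ by \eqref{e:hardy}. So the strategy $S$ of $T$ has $\ell(S)=0$, contrary to Theorem \ref{t:slo}.

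If there is a double link, let $\rho$ be a limit point of the states from Lemma \ref{l:dcompl}. Then $\tr((I-\Lambda)\rho)=0$ and $\tr(\Lambda_0\rho)=\theta$. If $\rho$ were a mixture of basic states, one of them would satisfy Lemma \ref{l:dsound} with $\beta=0$. This again contradicts Theorem \ref{t:slo}.

(v)$\Rightarrow$(i) Suppose that a network which is not a star forest has such a test. By Corollary \ref{c:test} it has no crossing pair, so it has a double link. For the game $G_M$ put $W'=\Lambda_0-400(I-\Lambda)$. Then $\|W'\|\le400$.

If $M$ does not halt, Lemma \ref{l:dsound} with $\beta=\frac1{20}$ shows that $\tr(W'\sigma)\le0$ for all basic $\sigma$. The same inequality then holds on the closure of $\cS(d)$. If $M$ halts, Lemma \ref{l:dcompl} gives a basic state $\rho$ with $\tr(W'\rho)\ge3\theta/4$.

Take $\Sigma$ from Lemma \ref{l:net} with $\delta=\theta/1600$, and let $\Sigma_+=\{\rho\in\Sigma:\tr(W'\rho)>0\}$. If $M$ halts, then $\Sigma_+$ contains a network state. Otherwise the test detects all elements of $\Sigma_+$. As in Corollary \ref{c:test}, this decides the halting problem, a contradiction.
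\end{proof}

\begin{remark}
Two questions are left open. First, the local dimensions in the undecidability results grow with the Turing machine, so the results do not address a fixed small system such as three qubits. Second, for networks with a double link but no crossing pair we obtain undecidability, but not the maximal gap of Theorem \ref{t:gap}. Double links cannot occur when all sources are bipartite, so Theorems \ref{t:a} and \ref{t:b} hold for every graph that is not a disjoint union of stars.
\end{remark}

\begin{thebibliography}{NWRP20}

\bibitem[BPR06]{BPR} S.~Basu, R.~Pollack, M.-F.~Roy, \emph{Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.

\bibitem[BVY17]{BVY} M.~Bavarian, T.~Vidick, H.~Yuen, \emph{Hardness amplification for entangled games via anchoring}, STOC 2017.

\bibitem[C+21]{Cha} R.~Chaves et al., \emph{Causal networks and freedom of choice in Bell's theorem}, arXiv:2105.05721.

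\bibitem[CS14]{CS} A.~Chailloux, G.~Scarpa, \emph{Parallel repetition of entangled games with exponential decay via the superposed information cost}, ICALP 2014.

\bibitem[DPS05]{DPS} A.~C.~Doherty, P.~A.~Parrilo, F.~M.~Spedalieri, \emph{Detecting multipartite entanglement}, Phys. Rev. A 71 (2005), 032333.

\bibitem[Fri12]{Fri} T.~Fritz, \emph{Beyond Bell's theorem: correlation scenarios}, New J. Phys. 14 (2012), 103001.

\bibitem[GB03]{GB} L.~Gurvits, H.~Barnum, \emph{Separable balls around the maximally mixed multipartite quantum states}, Phys. Rev. A 68 (2003), 042312.

\bibitem[Gut09]{Gut} G.~Gutoski, \emph{Properties of local quantum operations with shared entanglement}, arXiv:0805.2209.

\bibitem[Har93]{Har} L.~Hardy, \emph{Nonlocality for two particles without inequalities for almost all entangled states}, Phys. Rev. Lett. 71 (1993), 1665.

\bibitem[HS18]{HS} M.~J.~Hoban, A.~B.~Sainz, \emph{A channel-based framework for steering, non-locality and beyond}, arXiv:1708.00750.

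\bibitem[HXKG22]{HXKG} K.~Hansenne, Z.-P.~Xu, T.~Kraft, O.~G\"uhne, \emph{Symmetries in quantum networks lead to no-go theorems for entanglement distribution and to verification techniques}, Nat. Commun. 13 (2022), 496.

\bibitem[J+20]{JNVWY} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, H.~Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

\bibitem[JPY14]{JPY} R.~Jain, A.~Pereszl\'enyi, P.~Yao, \emph{A parallel repetition theorem for entangled two-player one-round games under product distributions}, CCC 2014.

\bibitem[K+21]{Kra} T.~Kraft, S.~Designolle, C.~Ritz, N.~Brunner, O.~G\"uhne, M.~Huber, \emph{Quantum entanglement in the triangle network}, arXiv:2002.03970.

\bibitem[LG23]{LG} L.~T.~Ligthart, D.~Gross, \emph{The inflation hierarchy and the polarization hierarchy are complete for the quantum bilocal scenario}, J. Math. Phys. 64 (2023), 072201.

\bibitem[LLW25]{LLW} L.~Lyu, P.~Lauand, W.~Witczak-Krempa, \emph{Network-irreducible multiparty entanglement in quantum matter}, arXiv:2512.11118.

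\bibitem[MLA23]{MLA} O.~Makuta, L.~T.~Ligthart, R.~Augusiak, \emph{No graph state is preparable in quantum networks with bipartite sources and no classical communication}, arXiv:2208.12099.

\bibitem[N+25]{Neu} J.~Neumann et al., \emph{No quantum advantage without classical communication: fundamental limitations of quantum networks}, arXiv:2503.09473.

\bibitem[NW20]{NW} M.~Navascu\'es, E.~Wolfe, \emph{The inflation technique completely solves the causal compatibility problem}, J. Causal Inference 8 (2020), 70--91.

\bibitem[NWRP20]{NWRP} M.~Navascu\'es, E.~Wolfe, D.~Rosset, A.~Pozas-Kerstjens, \emph{Genuine network multipartite entanglement}, Phys. Rev. Lett. 125 (2020), 240505.

\bibitem[P+14]{Put} G.~P\"utz, D.~Rosset, T.~J.~Barnea, Y.-C.~Liang, N.~Gisin, \emph{Arbitrarily small amount of measurement independence is sufficient to manifest quantum nonlocality}, Phys. Rev. Lett. 113 (2014), 190402.

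\bibitem[Raz98]{Raz} R.~Raz, \emph{A parallel repetition theorem}, SIAM J. Comput. 27 (1998), 763--803.

\bibitem[Slo19]{Slo} W.~Slofstra, \emph{The set of quantum correlations is not closed}, Forum Math. Pi 7 (2019), e1.

\bibitem[SWS25]{SWS} I.~D.~Smith, E.~Wolfe, R.~W.~Spekkens, \emph{Fully quantum inflation: quantum marginal problem constraints in the service of causal inference}, arXiv:2501.12320.

\bibitem[Tom16]{Tom} M.~Tomamichel, \emph{Quantum information processing with finite resources}, Springer, 2016.

\bibitem[WXG22]{WXG} Y.-X.~Wang, Z.-P.~Xu, O.~G\"uhne, \emph{Quantum LOSR networks cannot generate graph states with high fidelity}, arXiv:2208.12100.

\bibitem[XKR26]{XKR} X.~Xu, I.~Klep, M.-O.~Renou, \emph{Quantum inflation and source-transfer hierarchies are complete for tree networks}, arXiv:2609.19310.

\end{thebibliography}

\end{document}
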